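\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.72]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{LemA}{Lemma A}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Que}[Thm]{Question}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sS}{\mathsf{S}}

\title{Unboundedness of torsion zero-cycles in families of surfaces over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

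\begin{document}
\maketitle

\begin{abstract}
Let $X$ run through the fibres of a smooth projective family over number fields of a given degree. Charles and Pirutka asked whether a single integer annihilates the torsion of all the Chow groups $\CH^i(X)$. We prove that the answer is negative for every $i\geq 2$. In an explicit pencil of abelian surfaces over $\Q$, and in the associated pencil of K3 surfaces, every positive integer is the order of a zero-cycle class on infinitely many rational fibres. In particular, the $\ell$-primary boundedness theorem of Cadoret and Tamagawa does not extend to codimension two. Every order also occurs on smooth surfaces of any fixed degree $d\geq4$ in $\PP^3$, even on those of geometric Picard number one.
\end{abstract}

\section{Introduction}
The subject of this article is the variation of torsion in Chow groups along a family. Let $X$ be a smooth projective variety over a number field $F$. A form of Bass's conjecture predicts that $\CH^i(X)$ is finitely generated, so that $\CH^i(X)_{\tors}$ is finite. For $i=1$ this follows from the Mordell--Weil theorem and the theorem of the base, and the torsion conjecture for abelian varieties predicts a bound which is uniform in families. For $i=2$ the order of the torsion subgroup is not uniformly bounded, since Ch\^atelet surfaces over $\Q$ give arbitrarily large elementary abelian $2$-groups \cite[Section 1.2]{CP}. This led Charles and Pirutka to ask about the exponent:

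\begin{Que}[{\cite[Question 1.3]{CP}}]\label{question}
Let $\cX\to S$ be a smooth projective morphism, with $S$ of finite type over $\Q$, and let $n,i\geq1$. Is there a positive integer which annihilates $\CH^i(\cX_s)_{\tors}$ for all number fields $F$ of degree $n$ and all $s\in S(F)$?
\end{Que}

Positive results are available in the following situations:
\begin{itemize}
\item for $i=1$ and families of elliptic curves, by Mazur and Merel \cite{Mazur,Merel};
\item for $i=1$, $\dim S=1$ and the $\ell$-primary torsion, with $\ell$ a fixed prime, by Cadoret and Tamagawa \cite{CT12,CT13} (see \cite{CC} for an analogue for Brauer groups);
\item for $i=2$, $\dim S=1$ and the $\ell$-primary torsion, provided that $H^2(\cX_s,\cO)=0$, by \cite[Th\'eor\`eme 1.2]{CP}, which builds on the finiteness theorem of Colliot-Th\'el\`ene--Raskind \cite{CTR} and Salberger;
\item for $i=2$ and the whole torsion, provided that $H^2(\cX_s,\cO)=0$ and that the number of bad places is bounded, by \cite[Section 2]{CP}.
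\end{itemize}
In codimension two, none of these allows a fibre with a non-zero holomorphic $2$-form.

We show that the answer to Question \ref{question} is negative, already for the simplest surfaces carrying such a form. Let $g\in F[x]$ be a monic separable cubic. For $a\in F$ with $g(a)\neq0$, consider the elliptic curves
\[
E:\ y^2=g(x)\qquad\text{and}\qquad E_a:\ y^2=(x-a)g(x),
\]
with origin at infinity and at $(a,0)$, respectively. Let $Y_a$ be the Kummer K3 surface of $E\times E_a$. Our main results are the following two theorems.

\begin{Thm}\label{thm:pencil}
Suppose that $E(F)$ is infinite, and let $N\geq1$. There are infinitely many $a\in F$ such that both the Albanese kernel in $\CH_0(E\times E_a)$ and the group $\CH_0(Y_a)$ contain an element of order exactly $N$.

If $F=\Q$ and $g\in\Z[x]$, one may require in addition that the number of primes of bad reduction of $E\times E_a$ is at most a constant depending only on $g$.
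\end{Thm}

For example, one can take $F=\Q$ and $g=x^3-2$, since $(3,5)\in E(\Q)$ has infinite order.

\begin{Thm}\label{thm:P3}
Let $F$ be a number field, $d\geq4$ and $N\geq1$. There are a smooth surface $X\subset\PP^3_F$ of degree $d$ and geometric Picard number one, and points $\xi_1,\xi_2\in X(F)$, such that $[\xi_1]-[\xi_2]$ has order exactly $N$ in $\CH_0(X)$. For $d=4$, these surfaces are Zariski dense in the space of all quartics.
\end{Thm}

\begin{Cor}\label{cor:main}
\begin{enumerate}
\item For every $i\geq2$ there is a smooth projective family over an open subset $S\subset\mathbb{A}^1_{\Q}$ such that, for every prime $\ell$, the groups $\CH^i(\cX_s)$ with $s\in S(\Q)$ contain elements of arbitrarily large $\ell$-power order. For $i\geq3$ the fibres can be taken to be rational varieties.
\item The torsion of $\CH_0$ has bounded exponent on smooth surfaces of degree $d$ in $\PP^3_F$ if and only if $d\leq3$.
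\item Let $E$ be any elliptic curve over $F$, and let $\mathcal{E}\to B$ be a non-isotrivial elliptic scheme over a geometrically integral curve over $F$. There is an $n$ such that every positive integer is the order of an element of $\CH_0(E_L\times\mathcal{E}_b)$, for some extension $L|F$ of degree at most $n$ and some $b\in B(L)$.
\end{enumerate}
\end{Cor}

By part 1, the hypothesis $H^2(\cX_s,\cO)=0$ cannot be removed from \cite[Th\'eor\`eme 1.2]{CP}, and even under this hypothesis the theorem does not extend to codimension $3$. Our zero-cycles vanish over $\overline{F}$ by Roitman's theorem, in accordance with the bounds of \cite{CP} for the geometric part of the torsion. We prove nothing about the case $i=1$ of Question \ref{question}, nor about the finiteness of the individual torsion groups.

The proofs rest on a relation and a local invariant. An elliptic curve $E$ mapping to $X$ gives a homomorphism $\kappa:E(F)\to\CH_0(X)$. Within a fixed family, we can choose $X$ so that $\kappa$ kills a prescribed point $R$. We take $R=MP$ with $M$ large, which makes $\kappa(P)$ a torsion class. Because $P$ is chosen first, no division points have to be adjoined. The remaining parameters form a rational variety, and we use them to make $X$ degenerate at one place $v$ along an elliptic curve. Intersection theory on a model at $v$ then essentially recovers the reduction of $P$ from $\kappa(P)$, and this reduction can have any order.

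Both ingredients have precedents. On $E\times E_a$ the relation comes from a curve of genus two and is an instance of a result of Gazaki and Love \cite[Proposition 4.5]{GL}, who used it to prove that certain cycles are torsion. Intersecting with components of a special fibre is a standard tool for zero-cycles over local fields, see \cite{SS,EW}, and the local groups for products of elliptic curves have been studied in \cite{RS,HH}. Global zero-cycles with non-trivial local images are constructed in \cite{Gaz,Wills}, in connection with weak approximation. The statement on Picard numbers uses the infinitesimal Noether--Lefschetz argument of \cite{CGGH} and the specialization method of Terasoma and Andr\'e \cite{Ter,Andre}.

The article is organized as follows. After fixing notation, we set up the local invariant in Section \ref{sec:framework} and state the resulting criterion (Corollary \ref{cor:criterion}). Section \ref{sec:local} computes the invariant for two kinds of degenerations. Section \ref{sec:nodal} studies the family of surfaces in $\PP^3$ on which the relation holds. The main results are proved in Section \ref{sec:main}, except for the bound on the number of bad primes, which is in Appendix A.

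\section{Notation}
Throughout, $F$ is a number field and $v$ is a finite place of $F$. We write $K=F_v$ and denote by $\oo$, $\pi$, $k$ and $p$ its ring of integers, a uniformizer, the residue field and the residue characteristic. The valuation is normalized by $v(\pi)=1$. A bar over a point or a polynomial denotes reduction modulo $\pi$.

The origin of any elliptic curve is denoted by $O$. For an elliptic curve $D$ over $k$, the sum map $\sigma:\CH_0(D)\to D(k)$ is defined by $c=[\sigma(c)]+(\deg c-1)[O]$. For rational points $P$ and $Q$ of elliptic curves $E$ and $E'$, we put
\[
\{P,Q\}=[(P,Q)]-[(P,O)]-[(O,Q)]+[(O,O)]\in\CH_0(E\times E').
\]
This is the exterior product of $[P]-[O]$ and $[Q]-[O]$. It is therefore bilinear in $(P,Q)$, and it lies in the Albanese kernel.

\section{A general framework for detecting torsion}\label{sec:framework}
Let $X$ be a smooth projective surface over $K$, and let $\cX$ be an integral, flat, projective $\oo$-scheme with generic fibre $X$. By a curve in $\cX$ we mean an integral closed subscheme of dimension one. It is \textit{vertical} if it lies in the special fibre. We fix
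\begin{itemize}
\item a closed subset $Z$ of the special fibre;
\item a Cartier divisor $\Delta$ on $\cX$ with support in $Z$;
\item a homomorphism $\theta:\CH_0(Z)\to H$ to an abelian group.
\end{itemize}
Every curve $\Gamma\subset\cX$ has an intersection class $\Delta\cdot\Gamma\in\CH_0(Z)$. It is the cycle of $\Delta|_{\Gamma}$ if $\Gamma\not\subset Z$, and it is $c_1(\cO(\Delta))\cap[\Gamma]$ if $\Gamma\subset Z$. Consider the following condition:
\begin{itemize}
\item[] \textbf{(Vert):} $\theta(\Delta\cdot\Gamma)=0$ for all vertical curves $\Gamma$.
\end{itemize}

\begin{Prop}\label{prop:iota}
Assume \textup{\textbf{(Vert)}}. For a closed point $\xi\in X$, let $\Gamma_\xi$ be its closure in $\cX$. Then $[\xi]\mapsto\theta(\Delta\cdot\Gamma_\xi)$ defines a homomorphism $\iota:\CH_0(X)\to H$.
\end{Prop}
\begin{proof}
Let $\varphi$ be a non-zero rational function on an integral curve $C\subset X$, and let $\mathcal{C}$ be the closure of $C$ in $\cX$. The cycle $\dv_{\mathcal{C}}(\varphi)$ is the sum of the closure of $\dv_C(\varphi)$ and a vertical cycle. We have $\Delta\cdot\dv_{\mathcal{C}}(\varphi)=0$ in $\CH_0(Z)$, because intersection with a Cartier divisor respects rational equivalence \cite[Corollary 2.4.1 and Section 20.1]{Fulton}. By \textbf{(Vert)}, it follows that $\iota(\dv_C(\varphi))=0$.
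\end{proof}

If $X$ is defined over $F$, we also write $\iota$ for the composite $\CH_0(X)\to\CH_0(X_K)\to H$.

\begin{Cor}\label{cor:criterion}
Let $X$ be defined over $F$, assume \textup{\textbf{(Vert)}}, and let $\zeta\in\CH_0(X)$ satisfy
\begin{itemize}
\item[] \textup{\textbf{(Rel):}} $M\zeta=0$ for some $M\geq1$;
\item[] \textup{\textbf{(Ord):}} the order of $\iota(\zeta)$ is divisible by $N$.
\end{itemize}
Then $\zeta$ has finite order divisible by $N$, so a multiple of $\zeta$ has order exactly $N$.
\end{Cor}
\begin{proof}
The order of $\iota(\zeta)$ divides the order of $\zeta$.
\end{proof}

\section{Local computations}\label{sec:local}
\subsection{Products of elliptic curves}
Let $E/K$ have good reduction $D$, and let $E'/K$ have split multiplicative reduction of type $I_m$, with $m\geq3$. Number the components $C_0,\ldots,C_{m-1}$ of the special fibre of the minimal regular model of $E'$ in cyclic order. For $Q\in E'(K)$, let $j(Q)$ be the number of the component to which $Q$ specializes.

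\begin{Prop}\label{prop:product}
The construction of Section \ref{sec:framework} yields a homomorphism
\[
\iota:\CH_0(E\times E')\to D(k)/mD(k)\quad\text{with}\quad\iota(\{P,Q\})=\bigl(j(Q)-j(O)\bigr)\overline{P}.
\]
\end{Prop}
\begin{proof}
Let $\cX$ be the product of the two minimal regular models, and let $Z$ be its special fibre. Let $\Delta$ be the pullback of $\Delta'=\sum_{j=0}^{m-1}jC_j$. Define $\theta$ by pushing forward to $D$, applying $\sigma$ and reducing modulo $m$.

The degree of $\cO(\Delta')$ on $C_j$ is $m$ for $j=0$, is $-m$ for $j=m-1$, and is $0$ otherwise. Since $C_j\cong\PP^1_k$, the restriction of $\cO(\Delta)$ to $D\times C_j$ is an $m$-th power. Every vertical curve lies in some $D\times C_j$, so \textbf{(Vert)} holds. The closure of $(P,Q)$ meets $\Delta$ with multiplicity $j(Q)$ at a point above $\overline{P}$. Hence $\iota([(P,Q)])=j(Q)\overline{P}$, and the formula follows.
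\end{proof}

\begin{Lem}\label{lem:component}
Let $p$ be odd, and let $g\in\oo[x]$ be a monic cubic with unit discriminant. Let $e\in\oo$ be a root of $g$ such that $g'(e)$ is a square in $K$, and let $a\in\oo$ satisfy $v(a-e)=n$ for an integer $n\geq2$. Then $E_a$ has split multiplicative reduction of type $I_{2n}$. If $Q\in E_a(K)$ and $\mu=v(x(Q)-e)$ satisfies $0<\mu<n$, then
\[
j(Q)-j(O)\equiv\pm(n-\mu)\pmod{2n}.
\]
\end{Lem}
\begin{proof}
Write $g=(x-e)g_1$ and consider the double cover of $\PP^1_{\oo}$ given by $y^2=(x-a)g(x)$. Its special fibre is irreducible, and its only singular point is the node $(\overline{e},0)$. Since $g_1(e)=g'(e)$ is the square of a unit, $g_1$ has a square root in $\oo[[x-e]]$. In the formal coordinates
\[
U,V=x-\frac{a+e}{2}\pm\frac{y}{\sqrt{g_1(x)}}
\]
at the node, the equation becomes $UV=(a-e)^2/4$. The minimal resolution therefore replaces the node by a chain of $2n-1$ projective lines over $k$, and a section through the node meets the $v(U)$-th line. This gives the reduction type.

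At the origin $(a,0)$ we have $v(U)=n$. At $Q$ we have $v(U)+v(V)=2n$ and $v(U+V)=\mu<n$, so $v(U)$ equals $\mu$ or $2n-\mu$.
\end{proof}

\subsection{Surfaces in $\PP^3$}
Suppose $p>3$. Let $D$ be the elliptic curve over $k$ defined by a cubic form
\[
\overline{c}=y^2z-x^3-\overline{\alpha}xz^2-\overline{\beta}z^3,
\]
viewed inside the plane $w=0$ of the projective space $\PP^3_k$ with coordinates $x,y,z,w$. Let $m\geq2$ be a multiple of $\#D(k)$.

\begin{Prop}\label{prop:hypersurface}
Let $d\geq4$, and let $h,u,f\in\oo[x,y,z,w]$ be forms of degrees $3$, $d-4$ and $d$ with
\[
\overline{h}=\overline{c}+w^3,\qquad\overline{u}=z^{d-4},\qquad\overline{f}=z^d.
\]
Assume that the surface $X:whu=\pi^mf$ is smooth over $K$. Then the construction of Section \ref{sec:framework} yields a homomorphism $\iota:\CH_0(X)\to D(k)/D(k)[3]$ with the following property. If $\xi\in X(K)$ is written in primitive integral coordinates, then
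\[
\iota([\xi])=\begin{cases}v(w(\xi))\cdot\overline{\xi}&\text{if }\overline{\xi}\in D(k)\setminus\{O\},\\0&\text{if }\overline{\xi}=O.\end{cases}
\]
\end{Prop}
\begin{proof}
Let $\cX_0\subset\PP^3_{\oo}$ be the hypersurface $whu=\pi^mf$. It is flat and integral. The components of its special fibre are the plane $\Sigma_1=\{w=0\}$, the smooth cubic surface $\Sigma_2=\{\overline{c}+w^3=0\}$ and, if $d>4$, the plane $z=0$. We have $\Sigma_1\cap\Sigma_2=D$. Let $\Lambda$ be the line $w=z=0$ in the special fibre. It meets $D$ only in $O$.

Consider the ideal sheaves $I=(w,\pi)$ and $J=(w,\pi^m)$. Both are trivial outside $\Sigma_1$. At a point of $\Sigma_1\setminus(D\cup\Lambda)$ the form $hu$ does not vanish, so there $I=(\pi)$ and $J=(\pi^m)$. Let $b:\cX\to\cX_0$ be the blow-up of $IJ$. It is an isomorphism away from $D\cup\Lambda$. On $\cX$, the ideals $I$ and $J$ define effective Cartier divisors $A$ and $B$. The divisors $A'=\dv(\pi)-A$ and $B'=m\dv(\pi)-B$ are effective as well, and they are zero over $\Sigma_1\setminus(D\cup\Lambda)$. Put
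\[
\Delta=B-mA=mA'-B',\qquad Z=b^{-1}(D\cup\Lambda).
\]
Then $\Delta$ has support in $Z$. The open set $\{zuf\neq0\}$ of $\cX_0$ contains all points of the special fibre with $z\neq0$. Over this open set, the equation of $\cX_0$ gives
\begin{equation}\label{eq:B}
B=\dv(w/z),\qquad B'=\dv(h/z^3).
\end{equation}

There is a homomorphism $\CH_0(D\cup\Lambda)\to D(k)$ which is $\sigma$ on cycles in $D$ and zero on cycles in $\Lambda$. Composing it with $b_*$ and with the quotient map defines $\theta:\CH_0(Z)\to D(k)/D(k)[3]$. By construction, $\theta$ kills multiples of $m$ and all cycles lying over the plane $z=0$.

We verify \textbf{(Vert)}. Let $\Gamma$ be a vertical curve. If $b(\Gamma)$ lies in the plane $z=0$, there is nothing to prove. Otherwise we are in one of three cases.
\begin{enumerate}
\item $b(\Gamma)\subset D$. Then $\Gamma\subset Z$, and $\Delta\cdot\Gamma$ is congruent to $c_1(\cO(B))\cap[\Gamma]$ modulo $m$. By (\ref{eq:B}), the bundle $\cO(B)$ is trivial on $\Gamma\setminus b^{-1}(O)$. This class is therefore represented by a cycle over $O$, and $\theta$ kills it.

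\item $\Gamma_0=b(\Gamma)$ lies in $\Sigma_1$ but not in $D$. Then $\Gamma\to\Gamma_0$ is birational. The divisors $A'$ and $B'$ meet $\Gamma$ properly, in points of $Z$, so $\Delta\cdot\Gamma\equiv-B'\cdot\Gamma$ modulo $m$. By (\ref{eq:B}), the cycle $b_*(B'\cdot\Gamma)$ agrees away from $z=0$ with the intersection cycle of $\Gamma_0$ and $D$ in the plane $\Sigma_1$. The latter is linearly equivalent on $D$ to a multiple of $[O]$, so $\sigma$ kills it.

\item $\Gamma_0=b(\Gamma)$ lies in $\Sigma_2$ but not in $D$. Again $\Gamma\to\Gamma_0$ is birational. Now $A$ and $B$ meet $\Gamma$ properly, in points over $D$, so $\Delta\cdot\Gamma\equiv B\cdot\Gamma$ modulo $m$. By (\ref{eq:B}), $\theta(\Delta\cdot\Gamma)$ is the class of $\sigma(\cO_{\Sigma_2}(\Gamma_0)|_D)$. The geometric Picard group of $\Sigma_2$ is generated by its $27$ lines. On the cyclic cover $w^3=-\overline{c}$ of the plane, these are the components of the preimages of the nine inflectional tangents of $D$. Each line thus meets $D$ in a flex, and $\sigma(\cO_{\Sigma_2}(\Gamma_0)|_D)\in D(k)[3]$.
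\end{enumerate}
Hence Proposition \ref{prop:iota} applies. The section of $\cX$ defined by $\xi\in X(K)$ meets $\Delta$ with multiplicity
\[
\min\bigl(v(w(\xi)),m\bigr)-m\min\bigl(v(w(\xi)),1\bigr)
\]
at a point above $\overline{\xi}$. If $\overline{\xi}\in D(k)\setminus\{O\}$, then $f(\xi)$ is a unit, and so $v(w(\xi))\leq m$. The stated formula follows.
\end{proof}

\section{On surfaces with a nodal plane section of genus one}\label{sec:nodal}
Fix integers $d\geq4$ and $r\geq1$. Let $\sS_n$ denote the space of forms of degree $n$ in $x,y,z,t$. Let $\cW\subset\sS_d$ be the variety of those forms $\Phi$ which define a smooth surface whose section by $t=0$ is a geometrically integral curve of geometric genus one with only nodes as singularities. This curve has $d(d-3)/2\geq2$ nodes. We write $\mathcal{N}$ for the set of nodes and $I_{\mathcal{N},n}\subset\sS_n$ for the forms vanishing on $\mathcal{N}$.

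We need two classical facts on integral nodal plane curves of degree $d$, cf.\ \cite[Section 1.F]{HM} and \cite[Section 4.7]{Sernesi}:
\begin{itemize}
\item The nodes impose independent conditions on forms of degree $d-3$.
\item The equations of those curves which have geometric genus one form a non-empty smooth variety. Its tangent space at a given equation consists of the ternary forms of degree $d$ vanishing at the nodes.
\end{itemize}
If $\gamma(x,y,z)$ is such an equation, then $\gamma+tG$ defines a smooth surface for general $G\in\sS_{d-1}$, by Bertini's theorem. Thus $\cW$ is non-empty and smooth, with tangent space $I_{\mathcal{N},d}$ at $\Phi$.

\subsection{The generic Picard number}
\begin{Lem}\label{lem:jacobian}
Let $\Phi\in\cW(\mathbb{C})$, and let $\mathsf{J}$ be the ideal generated by its partial derivatives. Then
\[
I_{\mathcal{N},d}\cdot\sS_{d-4}+\mathsf{J}_{2d-4}=\sS_{2d-4}.
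\]
\end{Lem}
\begin{proof}
Since $\mathcal{N}$ imposes independent conditions on $\sS_{d-3}$, its ideal sheaf in $\PP^3$ is $(d-2)$-regular. Hence $I_{\mathcal{N},d}\cdot\sS_{d-4}=I_{\mathcal{N},2d-4}$. At a node, the derivatives of $\Phi$ with respect to $x,y,z$ vanish. The surface is smooth, so $\partial\Phi/\partial t$ does not vanish there. Therefore $(\partial\Phi/\partial t)\cdot\sS_{d-3}$ surjects onto $\sS_{2d-4}/I_{\mathcal{N},2d-4}$.
\end{proof}

\begin{Prop}\label{prop:NL}
The surface attached to a geometric generic point of $\cW$ has Picard number one. If $d=4$, the map $\operatorname{GL}_4\times\cW\to\sS_4$ is dominant.
\end{Prop}
\begin{proof}
Suppose that the Picard number is larger. Then over some non-empty analytic open subset of $\cW(\mathbb{C})$ there is a non-zero flat section $\eta$ of the primitive second cohomology which is everywhere of type $(1,1)$. Let $\Phi$ lie in this subset. Griffiths' residue map identifies $H^{2,0}$ with $\sS_{d-4}$ and $H^{1,1}_{\mathrm{prim}}$ with $\sS_{2d-4}/\mathsf{J}_{2d-4}$. Under these identifications, the derivative $H^{2,0}\to H^{1,1}_{\mathrm{prim}}$ of the Hodge filtration in a direction $\Psi\in\sS_d$ is multiplication by $\Psi$, up to a non-zero constant \cite[Chapter 6]{Voisin}.

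Differentiating the relation $\eta\perp H^{2,0}$ along $\cW$, we find that $\eta$ is orthogonal to the image of $I_{\mathcal{N},d}\cdot\sS_{d-4}$. By Lemma \ref{lem:jacobian}, this image is all of $H^{1,1}_{\mathrm{prim}}$. Hence $\eta=0$, a contradiction.

For $d=4$, the differential of $\operatorname{GL}_4\times\cW\to\sS_4$ at $(1,\Phi)$ has image $\mathsf{J}_4+I_{\mathcal{N},4}$. This equals $\sS_4$ by Lemma \ref{lem:jacobian}.
\end{proof}

\subsection{A rational parameter space}
\begin{Def}\label{def:P}
Let $\cP$ be the $F$-variety parametrizing tuples $(E,P,S,\tau,\nu,G)$, where
\begin{itemize}
\item $E$ is a smooth Weierstrass curve $y^2=x^3+\alpha x+\beta$, equipped with $\cL=\cO_E(d[O])$;
\item $P$ and $S$ are points of $E$ such that $R=rP$ is different from $O$;
\item $\tau$ is a linear map from the fibre of $\cL$ at $S+R$ to the fibre of $\cL$ at $S$;
\item $\nu\in H^0(E,\cL)^3$ satisfies $\nu(S)=\tau(\nu(S+R))$;
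\item $G\in\sS_{d-1}$.
\end{itemize}
\end{Def}
The triples $(E,P,S)$ form a smooth geometrically irreducible variety. It is $F$-rational, because the four coordinates of $P$ and $S$ generically determine $\alpha$ and $\beta$ by linear equations. The remaining data range over successive vector bundles, since $\cL$ separates the points $S$ and $S+R$. Hence $\cP$ is smooth and $F$-rational, whatever the value of $r$.

If $\nu$ has no base point, it defines a morphism $\nu:E\to\PP^2$, and $\nu_*[E]$ is a plane curve of degree $d$. Let $\cP'\subset\cP$ be the open set on which $\nu$ has no base point and the equation $\gamma(x,y,z)$ of this curve has non-zero coefficient at $y^2z^{d-2}$. We normalize this coefficient to be $1$ and obtain a morphism
\[
\Phi:\cP'\to\sS_d,\qquad\Phi=\gamma+tG.
\]
Identifying $\PP^2$ with the plane $t=0$, we regard $\nu$ as a morphism from $E$ to the surface $X=\{\Phi=0\}$. By construction,
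\begin{equation}\label{eq:node}
\nu(S+rP)=\nu(S)\quad\text{in }X.
\end{equation}

Let $\cP^\circ=\Phi^{-1}(\cW)$. This set is open, because it is an open condition on $\nu$ to be birational onto a nodal curve.

\begin{Lem}\label{lem:dominant}
The scalar multiples of the forms in $\Phi(\cP^\circ)$ are dense in $\cW$. In particular, $\cP^\circ$ is non-empty and $\cW$ is irreducible.
\end{Lem}
\begin{proof}
We work over $\overline{F}$. Each component of $\cW$ is stable under $\operatorname{GL}_3$, so the forms with non-zero coefficient at $y^2z^{d-2}$ are dense in $\cW$. Take such a form, and let $\nu:E\to\PP^2$ be the normalization of its plane section. Choose an origin of $E$ with $\nu^*\cO(1)\cong\cO_E(d[O])$. Let $S$ and $S+R$ be the two points above a node, and choose $P$ with $rP=R$. This gives a point of $\cP^\circ$ which maps to a multiple of the given form.
\end{proof}

\begin{Prop}\label{prop:approx}
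Let $\Omega\subset\cP(K)$ be non-empty and open for the $v$-adic topology. The points of $\Omega\cap\cP^\circ(F)$ for which $X$ has geometric Picard number one are Zariski dense in $\cP$.
\end{Prop}
\begin{proof}
By Proposition \ref{prop:NL} and Lemma \ref{lem:dominant}, the geometric generic fibre over $\cP^\circ$ has Picard number one. In a smooth projective family over a number field, the rational points at which the geometric Picard number exceeds the generic one form a thin set, see \cite[Th\'eor\`eme 5.2]{Andre} and \cite[Section 8]{MP}. This set remains thin after adding the rational points of a proper closed subset.

As $\cP$ is smooth and irreducible, $\Omega$ meets $\cP^\circ(K)$. The smooth rational variety $\cP^\circ$ satisfies weak approximation. Hence the complement in $\cP^\circ(F)$ of any thin set is dense in $\cP^\circ(K)$, by \cite[Theorem 3.5.3]{Serre}.
\end{proof}

\section{Torsion zero-cycles of arbitrary order}\label{sec:main}
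In both proofs we produce a class satisfying \textbf{(Rel)} for geometric reasons, and we choose the surface $v$-adically so that \textbf{(Ord)} holds.

\subsection{Proof of Theorem \ref{thm:pencil}}\label{sec:proofpencil}
We start with the relation, cf.\ \cite[Proposition 4.5]{GL}.

\begin{Lem}\label{lem:relation}
Let $R=(x_0,y_0)\in E(F)$ and $s\in F$. Put $a=x_0-s^2$ and assume $g(a)\neq0$. Then $Q=(x_0,sy_0)$ lies in $E_a(F)$, and $2\{R,Q\}=0$ in $\CH_0(E\times E_a)$.
\end{Lem}
\begin{proof}
Let $C$ be the smooth projective curve $y^2=g(t^2+a)$. Consider the morphism
\[
\phi:C\to E\times E_a,\qquad(t,y)\mapsto\bigl((t^2+a,\,y),\ (t^2+a,\,ty)\bigr).
\]
The function $t-s$ has divisor $[(s,y_0)]+[(s,-y_0)]-[\infty_+]-[\infty_-]$. The first two points map to $(R,Q)$ and $(-R,-Q)$. The last two are rational and map into $\{O\}\times E_a$.

Let $\rho_1$ and $\rho_2$ be the endomorphisms of $E\times E_a$ which replace the first, respectively the second, coordinate by $O$. The operator $(1-\rho_{1*})(1-\rho_{2*})$ on $\CH_0(E\times E_a)$ sends $[(P',Q')]$ to $\{P',Q'\}$. Applying it to $\phi_*\dv(t-s)$, we get
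\[
0=\{R,Q\}+\{-R,-Q\}=2\{R,Q\}.\qedhere
\]
\end{proof}

Now fix a point $P\in E(F)$ of infinite order. For all but finitely many $r$, there is a place of good reduction at which $\overline{P}$ has order exactly $r$, by \cite{CH} (or \cite{Silverman} for $F=\Q$). Each place accounts for only one $r$. We can therefore choose a multiple $r$ of $4N$ and a place $v$ such that
\begin{itemize}
\item $p$ is odd and $K|\Q_p$ is unramified;
\item $g\in\oo[x]$ has unit discriminant;
\item $\overline{P}$ has order $r$ on the reduction $D$ of $E$.
\end{itemize}
The point $(r/2)\overline{P}$ has order two. By Hensel's lemma, it is the reduction of a point $T=(e,0)$, where $e\in\oo$ is a root of $g$.

\medskip\noindent
\textbf{Claim 1:} There is a multiple $R=MP=(x_0,y_0)$, with $M\geq1$, such that $x_0-e$ and $g'(e)$ are squares in $K$ and $v(x_0-e)=2i$ for a positive integer $i\equiv1\pmod r$.

\noindent\textit{Proof of Claim 1.}
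For $b\geq0$ put $R_b=p^b(r/2)P$. Since $p$ is odd, we have $R_b-T=p^b(R_0-T)$. This is a non-zero point in the kernel of reduction. The function $y$ is a parameter along the section $T$ of the smooth model, so $v(y(R_b))$ is the valuation of $R_b-T$ in the formal group. As $p$ is odd and unramified, multiplication by $p$ raises this valuation by exactly one.

We can thus choose $b$ such that $i=v(y(R_b))$ is congruent to $1$ modulo $r$, and we put $R=R_b$. Write $g=(x-e)g_1$. Then $y_0^2=(x_0-e)g_1(x_0)$, where $g_1(x_0)\equiv g'(e)\pmod\pi$ is a unit. Hence $v(x_0-e)=2i$. Since $4\mid r$, we have $R\in2E(F)$. By the duplication formula for a monic cubic, $x_0-e$ is then a square in $K$. Consequently $g_1(x_0)$ and $g'(e)$ are squares too.\hfill$\diamond$

\medskip
Choose a multiple $n$ of $\#D(k)$ with $n>2i$, and put
\[
\Omega=\{s\in\oo\;:\;v(x_0-s^2-e)=n\}.
\]
This set is open. It is non-empty, because $x_0-e-\pi^n$ is a square by Claim 1 and Hensel's lemma. So it contains infinitely many $s\in F$. For any such $s$, let $a=x_0-s^2$ and $Q=(x_0,sy_0)$. Note that $g(a)\neq0$, since $v(g(a))=n$.

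\medskip\noindent
\textbf{Claim 2:} The class $\zeta=\{P,Q\}$ has finite order divisible by $2N$.

\noindent\textit{Proof of Claim 2.}
By Lemma \ref{lem:relation} we have $2M\zeta=2\{R,Q\}=0$, which is \textbf{(Rel)}. By Lemma \ref{lem:component}, the curve $E_a$ has split reduction of type $I_{2n}$ at $v$. Since $n$ kills $D(k)$, the map $\iota$ of Proposition \ref{prop:product} takes values in $D(k)$ itself, and
\[
\iota(\zeta)=\pm(n-2i)\overline{P}=\mp2\overline{P}.
\]
This element has order $r/2$, which is a multiple of $2N$. Now apply Corollary \ref{cor:criterion}.\hfill$\diamond$

\medskip
A multiple of $\zeta$ is thus an element of order $N$ in the Albanese kernel. To treat $Y_a$, let $\widetilde{X}$ be the blow-up of $E\times E_a$ along its $2$-torsion. Then $\CH_0(\widetilde{X})=\CH_0(E\times E_a)$, and the quotient map $q:\widetilde{X}\to Y_a$ is finite and flat of degree two. We have
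\[
q^*q_*\zeta=\{P,Q\}+\{-P,-Q\}=2\zeta.
\]
Hence $q_*\zeta$ is a torsion class of order divisible by $N$, and a multiple of it has order $N$. Each $a$ arises from at most two values of $s$, so we obtain infinitely many $a$. The assertion about bad primes is Lemma A in the appendix.\qed

\subsection{Proof of Theorem \ref{thm:P3}}
We use the variety $\cP$ of Definition \ref{def:P} with $r=3N$. Choose a place $v\nmid6$ and an elliptic curve $D$ over $k$ with a point $\overline{P}_0\in D(k)$ of order $r$. For instance, one can reduce any elliptic curve over $F$ at a place $v\nmid6r$ of good reduction which splits completely in its $r$-division field. Put $m=\#D(k)\geq3$.

Lift $D$ to a Weierstrass curve $E_0$ over $\oo$, with equation $c=y^2z-x^3-\alpha xz^2-\beta z^3$. Lift $\overline{P}_0$ to a point $P_0\in E_0(K)$ of infinite order. The point $R_0=rP_0=(x_0,y_0)$ reduces to $O$, so $v(x_0)<0$. The line through $O$ and $R_0$ is therefore defined by the integral linear form
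\[
\lambda=z-x/x_0,\qquad\text{with }\overline{\lambda}=z.
\]
Consider
\[
\Phi_0=\lambda^{d-4}\Bigl((t+\pi\lambda)\bigl(c+t^3+\pi^{m-1}z^3\bigr)-\pi^m\lambda z^3\Bigr).
\]
Setting $t=0$, we see that $\Phi_0=\pi(c\lambda^{d-3}+tG_0)$ for a form $G_0$ over $K$.

Let $\Omega\subset\cP'(K)$ be the set of tuples $(E,P,S,\tau,\nu,G)$ satisfying the following conditions:
\begin{enumerate}
\item[a)] the form $\pi(\gamma+tG)$ has coefficients in $\oo$ and is congruent to $\Phi_0$ modulo $\pi^{m+1}$;
\item[b)] the points $\nu(S)$ and $\nu(S+P)$ of $\PP^2(K)$ reduce to the points $O$ and $\overline{P}_0$ of $D\subset\PP^2_k$, respectively.
\end{enumerate}
Both conditions are open.

\medskip\noindent
\textbf{Claim 3:} $\Omega$ is non-empty.

\noindent\textit{Proof of Claim 3.}
Take $(E,P,S,G)=(E_0,P_0,O,G_0)$. View sections of $\cL$ as functions with a pole of order at most $d$ at $O$. Choose such a function $\psi$ with a pole of order exactly $d$ and with $\psi(R_0)=0$. For $\epsilon\in K^\times$ put
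\[
\nu_\epsilon=(x,y,1)+\epsilon\,\psi\cdot(x_0,y_0,1).
\]
Its value at $R_0$ is $(x_0,y_0,1)$. Since $d>3$, its value in the fibre of $\cL$ at $O$ is a non-zero multiple of the same vector. At any other point, $(x,y,1)$ and $(x_0,y_0,1)$ are linearly independent. Thus $\nu_\epsilon$ has no base point, and it satisfies the condition of Definition \ref{def:P} for a suitable $\tau$. Condition b) holds for small $\epsilon$, because $\nu_\epsilon(O)=R_0$ in $\PP^2$ and $\nu_\epsilon(P_0)$ tends to $P_0$.

The degree $d$ curves $(\nu_\epsilon)_*[E_0]$ depend algebraically on $\epsilon$, so they have a limit at $\epsilon=0$. To compute it, take the closure of the graph of the rational map $E_0\times\mathbb{A}^1\dashrightarrow\PP^2$, $(Q,\epsilon)\mapsto\nu_\epsilon(Q)$. The limit is the push-forward of its fibre over $\epsilon=0$. The only point of indeterminacy is $(O,0)$, so this fibre consists of $E_0$, with multiplicity one, and of curves lying over $O$. For $Q\neq R_0$, the point $\nu_\epsilon(Q)$ lies on the line joining $Q$ and $R_0$. The curves over $O$ therefore map into the line $\lambda=0$. Comparing degrees, we find that the limit has equation $c\lambda^{d-3}$.

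The coefficient of $y^2z^{d-2}$ in $c\lambda^{d-3}$ is $1$. Hence our tuple lies in $\cP'(K)$ for small $\epsilon$, and $\gamma$ tends $v$-adically to $c\lambda^{d-3}$. So condition a) holds for small $\epsilon$ as well.\hfill$\diamond$

\medskip
By Proposition \ref{prop:approx}, we can choose a tuple in $\Omega\cap\cP^\circ(F)$ whose surface $X$ has geometric Picard number one. The map
\[
\kappa:E(F)\to\CH_0(X),\qquad Q\mapsto[\nu(S+Q)]-[\nu(S)],
\]
is a homomorphism, because it is the composite of $\nu_*$ with the isomorphism $E(F)\cong\operatorname{Pic}^0(E)$. By (\ref{eq:node}) we have $r\kappa(P)=0$, which is \textbf{(Rel)}.

To verify \textbf{(Ord)}, put $w=t+\pi\lambda$. Then $x,y,z,w$ are coordinates on $\PP^3_{\oo}$, and $w\equiv t\pmod\pi$. By condition a), the surface $X_K$ has an equation $whu=\pi^mf$ with
\[
h=c+t^3+\pi^{m-1}z^3,\qquad u=\lambda^{d-4},\qquad f\equiv\lambda^{d-3}z^3\pmod\pi.
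\]
Hence Proposition \ref{prop:hypersurface} applies. The point $\nu(S)$ reduces to $O$, so it contributes nothing. At $\nu(S+P)$ we have $t=0$, and $z$ is a unit by condition b). Thus $w=\pi\lambda$ has valuation one there, and
\[
\iota(\kappa(P))=\overline{P}_0\quad\text{in }D(k)/D(k)[3].
\]
This element has order $N$. By Corollary \ref{cor:criterion}, the class $\kappa(P)$ has order $N$ or $3N$. Accordingly, $\kappa(P)$ or $\kappa(3P)$ is a difference of two rational points and has order exactly $N$.

Finally, let $d=4$. The admissible tuples are Zariski dense in $\cP$ by Proposition \ref{prop:approx}. By Lemma \ref{lem:dominant} and Proposition \ref{prop:NL}, the $\operatorname{GL}_4(F)$-translates of the resulting forms are Zariski dense in $\sS_4$.\qed

\subsection{Proof of Corollary \ref{cor:main}}
For part 1, take $g=x^3-2$ and $S=\{a:g(a)\neq0\}$. If $i=2$, apply Theorem \ref{thm:pencil} to the family $X_a=E\times E_a$. If $i\geq3$, embed this family in $\PP^n_S$ with $n\geq i+1$ and blow it up. The fibres of the blow-up are rational, and their group $\CH^i$ contains
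\[
\bigoplus_{j=1}^{n-3}\CH^{i-j}(X_a)
\]
as a direct summand, by the blow-up formula \cite[Section 6.7]{Fulton}. The term $j=i-2$ is $\CH_0(X_a)$.

For part 2, recall that for $d\leq3$ the group of zero-cycle classes of degree zero is killed by $d!$, by Roitman's bound, see \cite{CL}. The case $d\geq4$ is Theorem \ref{thm:P3}.

For part 3, we may replace $F$ by a finite extension and assume that $E:y^2=g(x)$ has positive rank. The $j$-invariants of $\mathcal{E}_b$ and of $E_a$ are non-constant in $b$ and $a$. Hence there is an $n$ with the following property: for all but finitely many $a\in F$, there are an extension $L|F$ of degree at most $n$ and a point $b\in B(L)$ with $\mathcal{E}_b\cong(E_a)_L$. Choose such an $a$ for which $\CH_0(E\times E_a)$ has an element of order $N\cdot n!$. The kernel of base change to $L$ is killed by $[L:F]$. The image of this element therefore has order divisible by $N$.\qed

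\section*{Appendix A: A lemma on the number of bad primes}
We keep the notation of Section \ref{sec:proofpencil}, with $F=\Q$ and $g\in\Z[x]$.

\begin{LemA}
There is an absolute constant $C$ with the following property. For infinitely many $s\in\Omega\cap\Z$, the surface $E\times E_a$ with $a=x_0-s^2$ has at most $C$ primes of bad reduction which do not divide $\operatorname{disc}(g)$.
\end{LemA}
\begin{proof}
Write $x_0=A/B^2$ with coprime integers $A$ and $B$. Then $p\nmid B$. Put $\Psi(s)=B^6g(x_0-s^2)\in\Z[s]$. For $s\in\Z$, the curve $E_a$ is isomorphic to
\[
y^2=\bigl(B^2x-(A-B^2s^2)\bigr)g(x).
\]
The binary quartic form attached to the right hand side has discriminant $\operatorname{disc}(g)\Psi(s)^2$. So $E\times E_a$ has good reduction at all primes not dividing $2\operatorname{disc}(g)\Psi(s)$.

Fix $s_0\in\Omega\cap\Z$. Then $s_0+p^{n+1}\Z\subset\Omega$, and
\[
\Theta(t)=p^{-n}\Psi(s_0+p^{n+1}t)
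\]
is a polynomial of degree six with integer coefficients. Every prime factor of its leading coefficient divides $pB$. Modulo $p$, it is congruent to the unit $p^{-n}\Psi(s_0)$. Modulo a prime factor of $B$, it is congruent to the unit $p^{-n}A^3$. Hence $\Theta$ is primitive, and it has at most six roots modulo any prime.

By the fundamental lemma of Brun's sieve \cite[Chapter 2]{HR}, there is an absolute constant $c_0$ such that, for all sufficiently large $T$, some integer $t\in[T,2T]$ gives a value $\Theta(t)\neq0$ without prime factors in $[7,T^{1/c_0}]$. For large $T$ we also have $|\Theta(t)|\leq T^7$. Thus $\Theta(t)$ has at most $7c_0$ prime factors other than $2$, $3$ and $5$. Counting $p$ as well, we can take $C=7c_0+4$.
\end{proof}

\end{document}
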